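\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=25truemm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{ruleset}[proposition]{Ruleset}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator*{\mex}{mex}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\gnk}{g_{\mathrm{NK}}}

\title{A Short Proof that the Two-Level Poset Game is \textsf{PSPACE}-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nim and Chomp are the best-known examples of poset games.
Grier showed that deciding the winner of a poset game is \textsf{PSPACE}-complete at height three, and Hashimoto recently lowered the height to two.
We give a simpler proof of Hashimoto's theorem, by a direct reduction from \textsc{Node Kayles}.
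The lower level of our poset consists of the vertices of the input graph and just two more elements.
Correctness follows from two short parity arguments, and no earlier result on poset games is needed.
\end{abstract}

\section{Introduction}

Several classical combinatorial games, among them \textsc{Nim}~\cite{Bouton} and \textsc{Chomp}~\cite{Gale}, are instances of a single game played on a partially ordered set.

\begin{ruleset}[poset game]
A position is a finite poset $P$.
A move picks an element $x \in P$ and deletes every $y \ge x$.
Two players move in turn, and a player who faces the empty poset loses.
\end{ruleset}

The \emph{outcome} of a position records which player wins it under optimal play.
Deciding the outcome is \textsf{PSPACE}-complete for posets of height three, by a theorem of Grier~\cite{Grier}.
The restriction to posets of height at most two is called \textsc{Two-Level Posetgame}.
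Its complexity was left open in~\cite{Grier, FGKT, FGGKT} and was recently settled by Hashimoto.

\begin{theorem}[Hashimoto~\cite{Hashimoto}]
\label{thm:main}
It is \textsf{PSPACE}-complete to decide the outcome of a given position of \textsc{Two-Level Posetgame}.
\end{theorem}

This paper gives a simpler proof of Theorem~\ref{thm:main}.
View the poset as a hypergraph, and suppose that one vertex lies in every hyperedge and that the number of hyperedges is odd.
We observe that the game is then, up to a shift of Grundy values by $2$, the game in which a move removes a vertex of even degree.
It remains to encode \textsc{Node Kayles} so that the playable vertices are exactly those of even degree.
The edges and the neighborhoods of the input graph provide such an encoding.

After a discussion of earlier work, Section~\ref{sec:preliminaries} fixes the terminology, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

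\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:main} that we know is Hashimoto's reduction from \textsc{Avoid True}~\cite{Hashimoto}.
We keep its outer scheme: unintended moves supply an initial segment of the Grundy values, so that the value of the simulated game is shifted by a constant, which a fixed extra component then cancels.
That proof also uses pairs of hyperedges that vanish together, and a vertex that lies in all hyperedges but one.
A vertex of this kind occurs earlier in the hypergraphs studied by Molena~\cite{Molena}.

The shift in~\cite{Hashimoto} is $4$.
It is obtained from auxiliary vertices for every clause, an exceptional hyperedge through these vertices, a Grundy value formula of Fenner et al.~\cite{FGKT}, a table of four types of moves, and an inductive case analysis of a wider class of positions.
It is cancelled by a gadget of value $4$.
Here Lemma~\ref{lem:apex} and the degree count in Lemma~\ref{lem:degree} replace this analysis, and a two-element chain replaces the gadget.

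\textsc{Node Kayles} is also the starting point of Grier's three-level construction~\cite{Grier}.
Formulas that give Grundy values in terms of the parities of the numbers of vertices and hyperedges go back to Fraenkel and Scheinerman~\cite{FS} and were extended in~\cite{FGKT, FGGKT}; Lemma~\ref{lem:apex}(a) is a statement of the same type.
Nowakowski and Ottaway~\cite{NO} considered the game of removing vertices of even degree from an ordinary graph, where it turns out to be trivial.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Sprague--Grundy Theory}

Our games are finite and impartial, and a player with no move loses.
We write $H \to H'$, and call $H'$ an \emph{option} of $H$, if one move leads from $H$ to $H'$.
The \emph{Grundy value} of $H$ is
\[
g(H) \coloneqq \mex\{g(H') \mid H \to H'\},
\]
where $\mex T$ is the least non-negative integer outside $T$.
We use two standard facts~\cite{Sprague, Grundy}.
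First, the second player wins $H$ if and only if $g(H) = 0$.
Second, let $H_1 + H_2$ be the \emph{disjunctive sum}, in which each move is made in one of the two components.
Then the second player wins $H_1 + H_2$ if and only if $g(H_1) = g(H_2)$.

\subsection{\textsc{Two-Level Posetgame}}

A \emph{hypergraph} $H = (V, E)$ consists of a finite set $V$ of vertices and a finite multiset $E$ of non-empty subsets of $V$, called hyperedges.
Placing each hyperedge above the vertices it contains gives a poset of height at most two, and every such poset arises in this way.
In this language the game reads as follows.

\begin{ruleset}[\textsc{Two-Level Posetgame}]
A position is a hypergraph.
A move removes either one hyperedge, or one vertex together with all hyperedges through it.
\end{ruleset}

The \emph{degree} of a vertex is the number of hyperedges through it.
An \emph{apex} of $H$ is a vertex that lies in every hyperedge.
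We call $H$ \emph{even} or \emph{odd} according to the parity of $|E|$.
Hyperedges are always counted with multiplicity.

\subsection{\textsc{Node Kayles}}

Let $G$ be a finite simple graph with vertex set $X$.
For $y \in X$, let $N(y)$ be the set of neighbors of $y$, and let $N[y] \coloneqq N(y) \cup \{y\}$.
Let $\II$ be the family of independent sets of $G$.

\begin{ruleset}[\textsc{Node Kayles}]
A position is a set $S \in \II$, and play starts from $\emptyset$.
A vertex $x \in X$ is \emph{playable} at $S$ if $N[x] \cap S = \emptyset$.
A move adds a playable vertex to $S$.
\end{ruleset}

We write $\gnk(S)$ for the Grundy value of the position $S$.

\begin{proposition}[Schaefer~\cite{Schaefer}]
\label{prop:kayles}
Given a graph $G$, it is \textsf{PSPACE}-complete to decide the outcome of \textsc{Node Kayles} on $G$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

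Every move deletes an element of the poset, so a depth-first search of the game tree finds the outcome in polynomial space.
Section~\ref{sec:hardness} proves hardness, using a lemma on hypergraphs with an apex that is proved in Section~\ref{sec:apex}.

\subsection{Proof of \textsf{PSPACE}-hardness}
\label{sec:hardness}

Given a graph $G$ with vertex set $X$, let $\FF$ be the multiset consisting of
\begin{itemize}
\item the edges $\{x, y\}$ of $G$;
\item the two sets $N(y)$ and $N[y]$, for each $y \in X$;
\item the singleton $\{y\}$, for each $y \in X$ such that $|N(y)|$ is even;
\item one extra copy of the empty set, if this is needed to make $|\FF|$ odd.
\end{itemize}
Take a new vertex $u$.
Let $H_\emptyset$ be the hypergraph on $X \cup \{u\}$ with one hyperedge $F \cup \{u\}$ for each member $F$ of $\FF$.
Note that $H_\emptyset$ is odd.

For $S \in \II$, let $H_S$ be the position reached from $H_\emptyset$ by removing the vertices of $S$.
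We say that $F \in \FF$ \emph{survives} if $F \cap S = \emptyset$.
The hyperedges of $H_S$ correspond to the surviving members of $\FF$, and $u$ is an apex of $H_S$.

\begin{lemma}
\label{lem:degree}
Let $S \in \II$ and $x \in X \setminus S$.
Then $x$ has even degree in $H_S$ if and only if $x$ is playable at $S$.
\end{lemma}

\begin{proof}
The members of $\FF$ that contain $x$ are $N[x]$, the singleton $\{x\}$ if $|N(x)|$ is even, and, for each neighbor $y$ of $x$, the three sets
\[
\{x, y\}, \qquad N(y), \qquad N[y].
\]
An odd number of these three sets survive.
Indeed, if $y \in S$, then $\{x, y\}$ and $N[y]$ do not survive, while $N(y)$ does because $S$ is independent.
If $y \notin S$, then $\{x, y\}$ survives, and either both or neither of $N(y)$ and $N[y]$ survive.

So the neighbors of $x$ contribute $|N(x)|$ to its degree modulo $2$, and the singleton, when present, makes this count odd.
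Hence the degree of $x$ is even if and only if $N[x]$ survives, that is, if and only if $x$ is playable.
\end{proof}

The next lemma handles all moves that do not correspond to moves of \textsc{Node Kayles}.

\begin{lemma}
\label{lem:apex}
Let $H = (V, E)$ be a hypergraph with an apex.
\begin{itemize}
\item[\textup{(a)}] If $H$ is even, then $g(H) = |V| \bmod 2$.
\item[\textup{(b)}] If $H$ is odd, then $\{g(H') \mid H \to H',\ H' \text{ is even}\} = \{0, 1\}$. In particular, $g(H) \ge 2$.
\end{itemize}
\end{lemma}

We postpone its proof to Section~\ref{sec:apex} and first compare the two games.

\begin{lemma}
\label{lem:shift}
Every $S \in \II$ satisfies $g(H_S) = 2 + \gnk(S)$.
\end{lemma}

\begin{proof}
Remove the vertices of $S$ from $H_\emptyset$ one at a time.
By Lemma~\ref{lem:degree}, each step deletes an even number of hyperedges, so $H_S$ is odd.
Removing a hyperedge or the apex $u$ from $H_S$ therefore leaves an even hypergraph, and removing $x \in X \setminus S$ leaves an odd one exactly when $x$ has even degree.
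By Lemma~\ref{lem:degree} again, the odd options of $H_S$ are precisely the positions $H_{S \cup \{x\}}$ with $x$ playable at $S$.

We now use induction on $|X \setminus S|$.
Applying Lemma~\ref{lem:apex}(b) to the even options and the induction hypothesis to the odd options, if there are any, gives
\begin{align*}
g(H_S)
&= \mex\bigl(\{0, 1\} \cup \{2 + \gnk(S \cup \{x\}) \mid x \text{ is playable at } S\}\bigr)\\
&= 2 + \gnk(S). \qedhere
\end{align*}
\end{proof}

Let $Q$ be the hypergraph with one vertex and one hyperedge.
As a poset it is a two-element chain, so $g(Q) = 2$.
Let $P_G$ be the disjoint union of $H_\emptyset$ and $Q$, which as a game is $H_\emptyset + Q$.
The second player wins $P_G$ if and only if $g(H_\emptyset) = 2$.
By Lemma~\ref{lem:shift}, this holds if and only if $\gnk(\emptyset) = 0$, that is, if and only if the second player wins \textsc{Node Kayles} on $G$.

If $G$ has $n$ vertices and $m$ edges, then $P_G$ has $n + 2$ vertices and at most $m + 3n + 2$ hyperedges, and it can be written down in polynomial time.
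Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:kayles}.

\begin{remark}
As in~\cite{Hashimoto}, hardness does not depend on repeated hyperedges.
Deleting two equal members of $\FF$ preserves the parity of $|\FF|$ and of every degree in every $H_S$, so Lemmas~\ref{lem:degree} and~\ref{lem:shift} remain valid.
We may repeat this until all hyperedges are distinct.
For example, the path with edges $\{a, b\}$ and $\{b, c\}$ has \textsc{Node Kayles} value $2$.
It yields the hypergraph with hyperedges $\{u, b\}$, $\{u, a, c\}$ and $\{u, a, b, c\}$, which has value $4$.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:apex}}
\label{sec:apex}

\begin{proof}[Proof of Lemma~\ref{lem:apex}]
We prove (a) and (b) together by induction on $|V| + |E|$.
Let $u$ be an apex of $H$, and let $p \coloneqq |V| \bmod 2$.
Removing $u$ leaves $|V| - 1$ isolated vertices, which is an even option of value $1 - p$.
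Every other option still has the apex $u$, so the induction hypothesis applies to it.
Consequently:
\begin{itemize}
\item Every odd option has value at least $2$.
\item Every even option obtained by removing a vertex has value $1 - p$. Such an option always exists, since $u$ can be removed.
\item Every even option obtained by removing a hyperedge has value $p$. Such an option exists if and only if $H$ is odd.
\end{itemize}
If $H$ is even, then some option has value $1 - p$ and none has value $p$, so $g(H) = p$.
If $H$ is odd, then the values of the even options form the set $\{p, 1 - p\} = \{0, 1\}$.
\end{proof}

\end{document}
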